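\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, fullpage, framed}
\usepackage{algorithmicx, algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\dist}{dist}

\title{Simpler local reconstructors for connectivity and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local reconstructor has query access to a graph that nearly has some property, and it answers edge queries about a nearby graph that does have it. Campagna, Guo and Rubinfeld built one for $k$-edge-connectivity by stacking $k$ reconstructors, each searching for extreme sets in the output of the one before. We give a direct proof of their theorem, in a stronger form. Each vertex looks for $k$ augmenting paths to vertices of lower random rank. If it gets stuck, the part of the graph it has already seen determines how many new edges it needs. The corrected graph is always $k$-connected, and the query complexity is quadratic in $k$ and independent of the size of the graph.

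The same argument gives their theorems on connectivity and strong connectivity. We also give short proofs of their results on diameter and on tolerant testers for these four properties.
\end{abstract}

\section{Introduction}

Consider a network that is too large to read, and that would be $k$-edge-connected after the addition of a small fraction of new edges. We would like to settle on one such repair and report, for any pair of vertices, whether the repair joins them. Each answer may inspect only a small part of the network, yet all answers must describe the same graph. An algorithm that does this is a \emph{local reconstructor}.

Campagna, Guo and Rubinfeld~\cite{CGR} gave local reconstructors for connectivity, strong connectivity, $k$-connectivity and small diameter. The most involved of these is the one for $k$-connectivity, and it is our main subject. Their proof raises the connectivity one unit at a time. Each stage locates extreme sets by a randomized search, amplifies that search until it succeeds everywhere, and converts its output into an adjacency list oracle for the next stage.

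\paragraph{Our results.}
\begin{itemize}
\item We prove the $k$-connectivity theorem of~\cite{CGR} in one stage, with no extreme sets, amplification or intermediate oracles. The only tools are submodularity of cuts and Markov's inequality. The query complexity drops from a bound exponential in $k$ and growing with $n$ to $O(k^2/(\delta\alpha\epsilon))$.
\item The proof applies to directed graphs as well. Its case $k=1$ gives the connectivity and strong connectivity theorems of~\cite{CGR}.
\item We reprove their diameter theorem and their tolerant testers without calling any outside algorithm.
\end{itemize}

\paragraph{Our approach.}
We first describe a good repair by a global greedy rule, run in random order. Each vertex then tries to compute its own share of this repair within a fixed query budget. A vertex that runs out of budget takes every edge it could possibly need. Extra edges never destroy our properties, so it remains only to show that few vertices run out.

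For $k$-connectivity, the key observation is that the greedy share of $v$ is determined inside any minimum cut separating $v$ from the vertices of lower rank. Those vertices form a random set, so augmenting paths reach them quickly.

\paragraph{Related work.}
The use of super-nodes and of lowest-rank leaders comes from~\cite{CGR}, as does the outline of our diameter construction. The greedy rule, and the uncrossing that bounds its cost in Lemma~\ref{l:total}, are taken from Frank's work on connectivity augmentation~\cite{F92}. Path reversal is the method of Ford and Fulkerson~\cite{FF62}. It was used to find small cuts locally by Chechik et al.~\cite{CHILP17} and, with random endpoints, by Forster et al.~\cite{FNSYY20}. Palit et al.~\cite{PPRV26} recently simplified the resulting property tester. Local simulation of a greedy algorithm in random order is due to Nguyen and Onak~\cite{NO08}, and minima of random ranks are a standard sampling device (see~\cite{C97}). Our contribution is to let one ranking serve both as the greedy order and as the set of targets for the paths.

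Brakerski~\cite{B08} observed that reconstructors yield tolerant testers. For undirected $k$-connectivity, Marko and Ron~\cite{MR09} estimate the distance itself using extreme sets, which gives tolerant testers with a narrower gap than ours.

We know of no proof of the $k$-connectivity reconstruction theorem other than the original. In the August 2012 version of~\cite{CGR}, that proof arrives at distance $(2+\alpha)k\epsilon+ck/2$, while the theorem states $(2+\alpha)\epsilon+ck/2$. Krause~\cite{K20} also reports flaws in the $k$-connectivity argument. We prove the stronger, stated bound, and rely on no result of~\cite{CGR}.

\paragraph{Organization.}
Section~\ref{s:prelim} fixes the model and Section~\ref{s:results} states the results. The main proof is in Section~\ref{s:kconn}. Section~\ref{s:conn} derives the other connectivity theorems from it, and Section~\ref{s:diam} treats diameter.

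\section{Preliminaries}\label{s:prelim}

We work in the model of~\cite{PR02,CGR}. The input $G$ is a simple graph on $V=\{1,\ldots,n\}$ with at most $m$ edges, where $n\ge2$ and $m=\Omega(n)$ are known. A \emph{neighbor oracle} returns the degree or the $i$-th neighbor of a vertex. For directed graphs it does so in both directions.

The distance $\dist(G,G')$ is the number of edges lying in exactly one of the two graphs, divided by $m$. A graph is \emph{$\epsilon$-close} to a property if it is within distance $\epsilon$ of a graph with that property, and \emph{$\epsilon$-far} otherwise. Our properties are preserved by adding edges. So $G$ is $\epsilon$-close exactly when $G+F$ has the property for some set $F$ of at most $\epsilon m$ new edges.

Throughout, $\alpha,\epsilon>0$ and $0<\delta<1$, and $O(f)$ stands for $O(1+f)$.

\subsection{Local reconstructors}

\begin{defn}
An \emph{$(\epsilon_1,\epsilon_2,\delta)$-local reconstructor (LR)} for a property $\cP$ is a randomized algorithm that is given oracle access to a graph $G$ that is $\epsilon_1$-close to $\cP$, and answers queries of the form ``is $(u,v)$ an edge?'' With probability at least $1-\delta$, its answers on all pairs describe a graph $\tG\in\cP$ with $\dist(G,\tG)\le\epsilon_2$. Its \emph{query complexity} is the largest number of neighbor oracle calls made for one answer.

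For a parametrized property $\cP_s$, an \emph{$(\epsilon_1,\epsilon_2,\delta,\phi)$-LR} need only achieve $\tG\in\cP_{\phi(s)}$.
\end{defn}

We follow two conventions of the procedures in~\cite{CGR}. All answers share one random oracle. Also, each answer begins with one adjacency test in $G$ on the queried pair, and an existing edge is kept. We therefore describe only how new edges are decided.

\subsection{Tolerant testers}

\begin{defn}
An \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} for $\cP$ accepts graphs that are $\epsilon_1$-close to $\cP$ and rejects graphs that are $\epsilon_2$-far from $\cP$, each with probability at least $2/3$. For a parametrized property, closeness refers to $\cP_s$ and farness to $\cP_{\phi(s)}$.
\end{defn}

Reconstructors and testers must make $o(m)$ queries. Ours make $O(1)$ queries when the parameters are fixed.

\section{Local reconstructors and tolerant testers}\label{s:results}

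Our main theorem is the following. As in~\cite{CGR}, $k$-connectivity means $k$-edge-connectivity.

\begin{theorem}\label{t:kconn}
For every $k\ge1$, $k$-connectivity has an $(\epsilon,(2+\alpha)\epsilon,\delta)$-LR with query complexity $O\bigl(\frac{k^2}{\delta\alpha\epsilon}\bigr)$.
\end{theorem}

For comparison, \cite[Theorem~3.4]{CGR} asserts, for $n\ge k/c$, an $(\epsilon,(2+\alpha)\epsilon+ck/2,k(\delta+\gamma))$-LR with query complexity
\[
O\Bigl(\bigl((\tfrac1c+1)k\bigr)^k\,t^{3k}(t+k)^k\log^k(t+k)\log^k(Cn)\Bigr),
\qquad t=\frac{\ln(Cn)}{\delta\alpha\epsilon},\quad C=\frac1{\ln(1/(1-\gamma))}.
\]
Theorem~\ref{t:kconn} implies this, since its distance, failure probability and query complexity are all at least as good. The next two theorems imply \cite[Theorems~3.2, 3.3 and~3.5]{CGR}.

\begin{theorem}\label{t:conn}
Theorem~\ref{t:kconn} also holds for directed graphs. In particular, strong connectivity has an $(\epsilon,(2+\alpha)\epsilon,\delta)$-LR with query complexity $O(\frac1{\delta\alpha\epsilon})$. Undirected connectivity has an $(\epsilon,(1+\alpha)\epsilon,\delta)$-LR with the same query complexity.
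\end{theorem}

\begin{theorem}\label{t:diam}
Having diameter at most $D$ has an $(\epsilon,(3+\alpha)\epsilon+\frac1m,\delta,\phi)$-LR with $\phi(D)=2D+2$ and query complexity $O\bigl(\frac{\Delta e^{\Delta}}{\delta\alpha\epsilon}\bigr)$, where $\Delta=(1+2/\epsilon)^{O(1/\epsilon)}$.
\end{theorem}

The tolerant testers of \cite[Corollaries~3.6--3.9]{CGR} follow from the constructions by sampling.

\begin{cor}
Let $\epsilon_2$ be the output distance in any of the statements above, and let $\beta>0$. Then the property in question has an $(\epsilon,\epsilon_2+\beta)$-tolerant tester, with $\phi(D)=2D+2$ in the case of diameter.
\end{cor}

\begin{proof}
Take $\delta=1/6$, and put $k=1$ for diameter. If the reconstructor reads all of $G$, decide exactly. Otherwise, the construction below produces a graph with the target property for every input and all coin tosses. Its analysis bounds the number of new edges by a sum $A=a_0+\sum_v a(v)$, where $a_0$ is known and $a(v)\in[0,2k+2]$ is computed locally at $v$. It also shows that $A\le\epsilon_2m$ with probability at least $5/6$ when $G$ is $\epsilon$-close. When $G$ is $(\epsilon_2+\beta)$-far, we always have $A>(\epsilon_2+\beta)m$.

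By Chebyshev's inequality, $O(k^2/\beta^2)$ random vertices estimate $A$ to within $\beta m/2$ with probability at least $5/6$. Accept if the estimate is at most $(\epsilon_2+\beta/2)m$.
\end{proof}

\section{Local reconstruction of $k$-connectivity}\label{s:kconn}

This section proves Theorem~\ref{t:kconn}. We fix notation, describe the repair globally, and then give the local algorithm and its analysis.

\subsection{Preliminaries}

Regard each undirected edge as two opposite arcs, and let $d(X)$ be the number of arcs of $G$ leaving $X\subseteq V$. A graph is \emph{$k$-connected} if $d(X)\ge k$ for all nonempty $X\subsetneq V$. No simple graph on $2\le n\le k$ vertices is $k$-connected, so we assume $n>k$. Checking one arc at a time shows that $d$ is \emph{submodular}:
\[
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).
\]

\subsection{High level description}

Fix $k+1$ \emph{super-nodes}, and let $W$ be the set of all other vertices. Each $v\in W$ draws $w(v)=\deg(v)+1$ independent uniform \emph{tickets} from $(0,1)$, and its \emph{rank} $r(v)$ is its smallest ticket. Thus $v$ has one ticket for each query needed to read its degree and its list. Super-nodes have rank $0$. With probability one, all tickets are distinct.

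Say that $v\in W$ \emph{leads} a set $X$ if $v$ is the vertex of lowest rank in $X$. The sets that have a leader are exactly the nonempty subsets of $W$.

We will make the super-nodes a clique and give each $v\in W$ some number $x(v)$ of new edges to them. Write $x(X)=\sum_{u\in X}x(u)$.

\begin{defn}[Greedy rule]
Go through $W$ from highest rank to lowest. The \emph{demand} $x(v)$ is the least nonnegative integer such that
\begin{equation}\label{e:cover}
d(X)+x(X)\ge k
\end{equation}
for every set $X$ led by $v$.
\end{defn}

The other vertices of such a set $X$ are processed before $v$, so $x(v)$ is well defined and at most $k$. At the end, \eqref{e:cover} holds for every nonempty $X\subseteq W$.

\subsection{Algorithm}

The following procedure computes the demand of a single vertex $v\in W$.

\begin{framed}
\begin{algorithmic}
\Procedure{Demand}{$v$}
\State $H\gets G$ \Comment{only the changes to $G$ are stored}
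\For{$j=1,\ldots,k$}
  \State BFS from $v$ in $H$, halting at the first vertex $u$ seen with $r(u)<r(v)$
  \If{no such $u$ is seen}
    \State $Z\gets$ the set of vertices reached
    \State run the greedy rule for $G$ on $Z$, imposing \eqref{e:cover} only for $X\subseteq Z$
    \State \Return the value it gives to $v$
  \EndIf
  \State reverse in $H$ the arcs of the BFS path from $v$ to $u$
\EndFor
\State \Return $0$
\EndProcedure
\end{algorithmic}
\end{framed}

The procedure never repeats a query. Seeing a vertex $u\in W$ costs one degree query, which yields its rank. Expanding $u$ costs $\deg(u)$ more queries, and happens only if $r(u)\ge r(v)$. Super-nodes cost nothing. The greedy rule on $Z$ needs no further queries, because every vertex of $Z$ has been expanded.

Given a budget $T$, we obtain $\tG$ from $G$ as follows.
\begin{enumerate}
\item Join all pairs of super-nodes.
\item If \textsc{Demand}$(v)$ needs more than $T$ queries, then $v$ \emph{gives up}. Join it to all super-nodes.
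\item Otherwise, join $v$ to the first \textsc{Demand}$(v)$ super-nodes that are not yet its neighbors, or to all of them if there are fewer.
\end{enumerate}
Deciding one pair takes at most one run of \textsc{Demand}, which also reads the list of $v$ used in step~3. So it takes at most $T$ queries.

\subsection{Analysis}

We show in turn that the total demand is small, that \textsc{Demand} is correct, and that it rarely gives up.

\begin{lemma}\label{l:total}
If $F$ is a set of arcs such that $G+F$ is $k$-connected, then $x(W)\le|F|$.
\end{lemma}

\begin{proof}
The function $f(X)=d(X)+x(X)$ is submodular on subsets of $W$, and it is at least $k$ on nonempty ones. Call $X$ \emph{tight} if $f(X)=k$. If two tight sets $X$ and $Y$ meet, then $f(X\cup Y)\le 2k-f(X\cap Y)\le k$, so their union is tight. Hence the maximal tight sets are disjoint. They contain every $v$ with $x(v)>0$, by minimality of $x(v)$.

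At least $k-d(X)=x(X)$ arcs of $F$ leave each tight set $X$, and no arc leaves two disjoint sets. Summing over the maximal tight sets gives the claim.
\end{proof}

\begin{lemma}\label{l:local}
\textsc{Demand}$(v)$ returns $x(v)$.
\end{lemma}

\begin{proof}
Let $X$ be led by $v$. Every path that we reverse starts inside $X$ and ends outside it, so it leaves $X$ exactly once more than it enters. After $i$ reversals, therefore, exactly $d(X)-i$ arcs of $H$ leave $X$. If $k$ reversals take place, then $d(X)\ge k$ for all such $X$, and $x(v)=0$.

Otherwise the search ends with a set $Z$ that is led by $v$ and that no arc of $H$ leaves. So $Z$ minimizes $d$ among the sets led by $v$. Let $X$ be any set led by a vertex $u\in Z$. Then $v$ leads $X\cup Z$, so $d(X\cup Z)\ge d(Z)$, and submodularity gives
\[
d(X\cap Z)\le d(X).
\]
Since $u$ also leads $X\cap Z$, and demands are nonnegative, the constraint~\eqref{e:cover} for $X\cap Z$ implies the one for $X$. Thus only subsets of $Z$ matter in the definition of $x(u)$. By induction along the greedy order, the rule restricted to $Z$ gives every $u\in Z$ its true demand.
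\end{proof}

\begin{lemma}\label{l:giveup}
Each $v\in W$ gives up with probability at most $k\,w(v)/T$.
\end{lemma}

\begin{proof}
We may assume $w(v)\le T$. Run \textsc{Demand}$(v)$ with no budget, revealing tickets as follows. First reveal those of $v$. Whenever another vertex $u\in W$ is seen for the first time, reveal its tickets one by one, until one is smaller than $r(v)$ or none remain. This decides whether $r(u)<r(v)$, which is all that the BFS needs. The revealed tickets, padded at the end with fresh ones, form a sequence of independent uniform numbers.

A vertex $u$ costs one query if $r(u)<r(v)$, and at most $w(u)$ queries otherwise. So the number of queries is at most the number of revealed tickets. Moreover, each revealed ticket smaller than $r(v)$ ends one of the $k$ rounds, so nothing is revealed after the $k$-th such ticket.

If there are more than $T$ queries, it follows that fewer than $k$ of the first $T$ tickets are smaller than $r(v)$. Then one of the first $w(v)$ tickets is among the $k$ smallest of the first $T$. By symmetry and a union bound, this has probability at most $w(v)\cdot k/T$.
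\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kconn}]
We first check that $\tG$ is always $k$-connected. Let $\emptyset\ne X\subsetneq V$. If $X$ contains $j$ super-nodes with $1\le j\le k$, then $j(k+1-j)\ge k$ clique edges leave it. Otherwise, passing to the complement if necessary, we may assume $X\subseteq W$. If some vertex of $X$ is adjacent in $\tG$ to all super-nodes, then at least $k+1$ edges leave $X$. If not, each $v\in X$ has received $x(v)$ new edges to super-nodes by Lemma~\ref{l:local}, and \eqref{e:cover} applies.

Now set
\[
M=2(m+n),\qquad
T=\left\lceil\frac{2k(k+1)M}{\delta\alpha\epsilon m}\right\rceil
=O\!\left(\frac{k^2}{\delta\alpha\epsilon}\right).
\]
If $T\ge M$, the budget suffices to read all of $G$, and we use the lexicographically first smallest repair in place of $\tG$. So assume $T<M$.

There are at most $M$ tickets in all. By Lemma~\ref{l:giveup} and Markov's inequality, with probability at least $1-\delta$ the number $B$ of vertices that give up is at most $kM/(\delta T)$. Since $M/(\delta T)\ge1$, the number of new edges is then at most
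\begin{equation}\label{e:count}
x(W)+(k+1)B+k(k+1)\;\le\; x(W)+\frac{2k(k+1)M}{\delta T}\;\le\; x(W)+\alpha\epsilon m .
\end{equation}
Finally, $G$ can be repaired with at most $\epsilon m$ edges, that is, with at most $2\epsilon m$ arcs. So $x(W)\le2\epsilon m$ by Lemma~\ref{l:total}.
\end{proof}

\section{Local reconstruction of connectivity and strong connectivity}\label{s:conn}

The three lemmas above never use that arcs come in opposite pairs. They hold for directed graphs, with $\deg$ read as out-degree.

\begin{proof}[Proof of Theorem~\ref{t:conn}]
For a directed graph, add all $k(k+1)$ arcs among the super-nodes and run the algorithm twice. The run on $G$ adds arcs into the super-nodes. The run on the reverse of $G$, with its own tickets, adds arcs out of them. As before, the clique handles sets that split the super-nodes, and the first run handles subsets of $W$. The second run ensures that at least $k$ arcs enter each nonempty subset of $W$, which handles the complements.

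Each run has total demand at most $\epsilon m$ by Lemma~\ref{l:total}. The two runs together have at most $M$ tickets, so \eqref{e:count} holds with $x(W)$ and $B$ summed over both. This gives distance $(2+\alpha)\epsilon$.

Now let $G$ be undirected and $k=1$. If $x(v)=1$, then $v$ leads a set with $d(X)=0$, and hence leads its own connected component. There are at most $\epsilon m+1$ components, and one of them contains a super-node and so has no leader. Thus $x(W)\le\epsilon m$, and \eqref{e:count} gives distance $(1+\alpha)\epsilon$.
\end{proof}

\section{Local reconstruction of small diameter}\label{s:diam}

This section proves Theorem~\ref{t:diam}. We write $\rho(u,v)$ for the distance between $u$ and $v$ in $G$, which may be infinite.

\subsection{High level description}

Let $R=\min\{D,\lceil 2n/(\epsilon m)\rceil\}$. Call a vertex \emph{heavy} if its degree exceeds $2/\epsilon$. There are at most $\epsilon m$ heavy vertices. Let $U$ be the set of vertices at distance more than $R$ from all of them.

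Give the vertices independent uniform ranks. Go through $U$ from lowest rank to highest, adding a vertex to a set $I$ if no vertex already in $I$ lies within distance $R$ of it. Every vertex of $G$ is then within distance $R$ of a heavy vertex or a vertex of $I$. Joining these vertices to a single super-node $v_0$ therefore gives diameter at most $2R+2\le2D+2$.

\subsection{Properties of graphs close to having small diameter}

The case $R=D$ of the next lemma is a shorter proof of \cite[Corollary~8.4]{CGR}.

\begin{lemma}\label{l:spread}
If $G$ is $\epsilon$-close to having diameter at most $D$, then $|I|\le2\epsilon m+1$.
\end{lemma}

\begin{proof}
The vertices of $I$ are pairwise more than $R$ apart. Suppose first that $R=D$. Add an edge $\{s,t\}$ to $G$, and remove from $I$ a vertex $a$ nearest to $\{s,t\}$ in $G$, say with $\rho(a,s)\le\rho(a,t)$. If two remaining vertices $b,b'$ were now within distance $D$, we could name them so that $\rho(b,s)+1+\rho(t,b')\le D$. But then
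\[
\rho(b,a)\le\rho(b,s)+\rho(s,a)\le\rho(b,s)+\rho(t,b')<D,
\]
a contradiction. So the remaining vertices are still pairwise more than $D$ apart. Repeat this for each of the at most $\epsilon m$ edges of a repair. At most one vertex can survive, so $|I|\le\epsilon m+1$.

Suppose instead that $R<D$, so $R\ge2n/(\epsilon m)$. The balls of radius $\lfloor R/2\rfloor$ around the vertices of $I$ are disjoint. At most $\epsilon m+1$ of them are whole components of $G$. Each of the others has more than $R/2\ge n/(\epsilon m)$ vertices, so there are at most $\epsilon m$ others.
\end{proof}

\subsection{Algorithm}

Let $\Delta=(1+2/\epsilon)^{R+1}$. A BFS from $v$ to depth $R$, halted at the first heavy vertex, makes at most $\Delta$ queries. It decides whether $v\in U$, and if so it lists the at most $\Delta$ vertices within distance $R$ of $v$. By induction on rank, the following procedure decides whether $v\in I$.

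\begin{framed}
\begin{algorithmic}
\Procedure{Member}{$v$}
\If{$v\notin U$}
  \State \Return false
\EndIf
\State call \textsc{Member}$(u)$ for every $u$ of lower rank with $\rho(u,v)\le R$
\State \Return true if all these calls return false, and false otherwise
\EndProcedure
\end{algorithmic}
\end{framed}

Let $T=\lceil e^{\Delta}n/(\delta\alpha\epsilon m)\rceil$, and say that $v$ \emph{gives up} if \textsc{Member}$(v)$ needs more than $T$ calls in all. Join $v\ne v_0$ to $v_0$ if $v$ is heavy, if $v$ gives up, or if \textsc{Member}$(v)$ returns true.

\begin{proof}[Proof of Theorem~\ref{t:diam}]
Every heavy vertex and every vertex of $I$ is equal or adjacent to $v_0$ in $\tG$, so the diameter is always at most $2D+2$. Each answer takes at most $\Delta T=O(\Delta e^\Delta/(\delta\alpha\epsilon))$ queries.

We count calls as in~\cite{NO08}. A call at recursion depth $j$ corresponds to a sequence of $j+1$ distinct vertices that starts at $v$ and has decreasing ranks, each term after the first lying in the list of its predecessor. There are at most $\Delta^j$ candidate sequences, and each has decreasing ranks with probability $1/(j+1)!$. So the expected number of calls is at most $e^\Delta$, and $v$ gives up with probability at most $e^\Delta/T\le\delta\alpha\epsilon m/n$.

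By Markov's inequality, with probability at least $1-\delta$ at most $\alpha\epsilon m$ vertices give up. By Lemma~\ref{l:spread}, the number of new edges is then at most
\[
\epsilon m+(2\epsilon m+1)+\alpha\epsilon m=(3+\alpha)\epsilon m+1.\qedhere
\]
\end{proof}

\end{document}
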